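\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Norm inflation for the compressible Navier-Stokes equations]
{A short proof of norm inflation for the compressible Navier-Stokes
equations in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of two theorems of Chen, Miao and Zhang on the 3-D
compressible Navier-Stokes equations: norm inflation occurs in the critical
Besov spaces built on $L^p$ when $p>6$ for barotropic flows, and when $p>3$ for
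heat-conductive flows. One wave packet serves as the initial velocity in both
cases. A weighted energy estimate keeps the solution small in $W^{4,\infty}$
up to time one, and the inflation is then read off from the first time
derivative at $t=0$. No nonlinear estimate in Besov spaces is used.
\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous,
heat-conductive ideal gas obey the system
\begin{equation}\label{full}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)-\mu\Delta u-(\lambda+\mu)\na\dv u+\na P=0,\\
&c_V\big(\p_t(\rho\theta)+\dv(\rho u\theta)\big)-\kappa\Delta\theta+P\dv u
 =\Phi(\na u),
\end{aligned}
\right.
\end{equation}
in which
\[
P=R\rho\theta,\qquad
\Phi(\na u)=\frac\mu2\,|\na u+(\na u)^{\top}|^2+\lambda(\dv u)^2,
\]
and $|\cdot|$ is the Euclidean norm of a matrix. The constants $c_V$, $R$,
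$\kappa$, $\mu$ and $\lambda+2\mu$ are positive. If $P$ is instead a given
smooth function of $\rho\in(0,\infty)$, the first two equations form the
barotropic system
\begin{equation}\label{baro}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)-\mu\Delta u-(\lambda+\mu)\na\dv u
 +\na P(\rho)=0.
\end{aligned}
\right.
\end{equation}
We study both Cauchy problems on $\R^3$, with $(\rho,u,\theta)$ tending to
$(\bar\rho,0,0)$ at infinity for a constant $\bar\rho>0$. No sign condition is
placed on $P'$ or on $\theta$.

The theory of smooth solutions goes back to Nash \cite{Nash} for short times
and to Matsumura-Nishida \cite{MN} for all times near an equilibrium. Danchin
\cite{D00} initiated the study of data whose regularity is dictated by the
scaling
\begin{equation}\label{scaling}
(\rho,u,\theta)(t,x)\longmapsto(\rho,\,Lu,\,L^2\theta)(L^2t,Lx),\qquad L>0.
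\end{equation}
This map preserves \eqref{full}, and it preserves \eqref{baro} if $P$ is
multiplied by $L^2$. The corresponding critical spaces are
\[
(\rho_0-\bar\rho,\,u_0,\,\theta_0)\in
\dot B^{\frac3p}_{p,1}\times\dot B^{\frac3p-1}_{p,1}\times\dot B^{\frac3p-2}_{p,1}.
\]
Local existence and uniqueness hold there for \eqref{baro} when $1<p<6$, and
for \eqref{full} when $1<p<3$; see \cite{D14,CD} and their references.

Following the work of Bourgain-Pavlovi\'c \cite{BP} and Germain \cite{G} on
incompressible flows, Chen-Miao-Zhang \cite{CMZ} proved norm inflation for
$p>6$ and $p>3$, respectively. They bound the second Picard iterate from below
and control the remainder by paraproduct estimates in Chemin-Lerner spaces with
two auxiliary Lebesgue exponents. Later, Chen-Wan \cite{CW} and Iwabuchi-Ogawa
\cite{IO22} treated the borderline exponent $p=6$ for \eqref{baro}, and
Aoki-Iwabuchi \cite{AI} treated $p=3$ for \eqref{full}. Related results are in
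\cite{IO21,YL}. The method of Iwabuchi and Ogawa, also followed in
\cite{AI,YL}, expands the solution in powers of the data and estimates all the
terms by induction.

Our purpose is to prove the two theorems of \cite{CMZ} by a much shorter route.
We obtain them with $\rho_0=\bar\rho$ and $\theta_0=0$, so that the smallness
conditions on the density and the temperature hold trivially.

\begin{Theorem}\label{thm:baro}
Let $\bar\rho>0$ and $6<p\le\infty$. Given $\delta>0$, one can find a Schwartz
vector field $u_0$ with $\|u_0\|_{\dot B^{3/p-1}_{p,1}}\le\delta$ for which
\eqref{baro}, with data $(\bar\rho,u_0)$, has a classical solution on $[0,1]$
and
\[
\frac1\delta<\|u(t)\|_{\dot B^{\frac3p-1}_{p,1}}<\infty
\]
at some time $t\in(0,\delta)$.
\end{Theorem}

In the heat-conductive case it is the temperature that inflates.

\begin{Theorem}\label{thm:full}
Let $\bar\rho>0$ and $3<p\le\infty$. Given $\delta>0$, one can find a Schwartz
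vector field $u_0$ with $\|u_0\|_{\dot B^{3/p-1}_{p,1}}\le\delta$ for which
\eqref{full}, with data $(\bar\rho,u_0,0)$, has a classical solution on $[0,1]$
and
\[
\frac1\delta<\|\theta(t)\|_{\dot B^{\frac3p-2}_{p,1}}<\infty
\]
at some time $t\in(0,\delta)$.
\end{Theorem}

\begin{Remark}
The proofs allow $t$ to be prescribed in an interval $(0,t_0]$ that does not
depend on $\delta$. They use a single dyadic block, so the lower bounds hold
in $\dot B^{-1}_{\infty,\infty}$ and $\dot B^{-2}_{\infty,\infty}$,
respectively. That block lies at low frequency, but it can be moved to
frequency one as in \cite{CMZ}; see Remark \ref{rem:scaling}. The borderline
exponents are not considered here.
\end{Remark}

We now describe the argument. The initial velocity is
\[
u_0(x)=\eta\,\phi(2^{-N}x)\,(\cos x_1,\ \sin x_1,\ 0),
\]
a wave of frequency one with small amplitude $\eta$ and a wide envelope. Its
critical norm is of order $\eta2^{3N/p}$. The quadratic terms
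$u_0\cdot\na u_0$ and $\Phi(\na u_0)$ have averages of order $\eta^2$ over a
period. They therefore produce a velocity and a temperature of order $t\eta^2$
at frequency $2^{-N}$, whose critical norms are of order $t\eta^22^{N}$ and
$t\eta^22^{2N}$. For $\eta=2^{-\sigma N}$ this is norm inflation when
$\frac3p<\sigma<\frac12$ and $\frac3p<\sigma<1$, respectively. To justify the
computation we only need the solution to exist, and to remain pointwise of
order $\eta$, for a time independent of $N$. The $H^s$ theory does not give
this, since $\|u_0\|_{L^2}\to\infty$. We prove it by an energy estimate
localized around each point.

Several ingredients are borrowed. The transfer from high to low frequencies is
the mechanism of \cite{BP,CMZ}, and our packet is essentially one summand of
the barotropic datum of \cite{CMZ}, rescaled. Data with constant density and
zero temperature appear, for instance, in \cite{YL}. Uniformly local energy
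estimates go back to Kato \cite{Kato}. Taylor expansion in time has been used
to prove ill-posedness of other equations, for example by Li-Yu-Zhu
\cite{LYZ}. What we add is the observation that a uniformly local bound and
one Taylor expansion replace the whole analysis of the iterates and of the
remainder.

\section{Some tools: dyadic blocks and pointwise estimates}

The letters $c,C$ denote positive constants which may depend on the
coefficients of the equations and on the fixed objects $p,\sigma,\phi$, but not
on $N$, $\eta$ or $t$. We write $|f|_k=\sum_{|\alpha|\le k}|\p^\alpha f|$, which
is a function of $x$. The $H^k$ norm is $\|(1-\Delta)^{k/2}f\|_{L^2}$.

\subsection{Dyadic blocks and Besov spaces}
Let $\Delta_j=\varphi(2^{-j}D)$, $j\in\Z$, be the usual homogeneous
Littlewood-Paley blocks, with $\varphi$ supported in
$\{\frac34\le|\xi|\le\frac83\}$, and set
\[
\|f\|_{\dot B^s_{p,1}}=\sum_{j\in\Z}2^{js}\|\Delta_jf\|_{L^p}.
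\]
The blocks are bounded on $L^p$ uniformly in $j$. Bernstein's inequalities
\cite[Lemma 2.1]{BCD} state that, for $1\le q\le p\le\infty$,
\begin{equation}\label{bern}
\|\Delta_j\na f\|_{L^\infty}\le C2^j\|f\|_{L^\infty},\qquad
\|\Delta_jf\|_{L^p}\le C2^{3j(\frac1q-\frac1p)}\|\Delta_jf\|_{L^q}.
\end{equation}
Keeping only the term $j=-N$ in the Besov norm, we get
\begin{equation}\label{oneblock}
\|f\|_{\dot B^{\frac3p-n}_{p,1}}\ge c\,2^{nN}\|\Delta_{-N}f\|_{L^\infty},
\qquad n=1,2.
\end{equation}

\subsection{A class of hyperbolic-parabolic systems}
We shall write both \eqref{full} and \eqref{baro} in the form
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\p_ta+u\cdot\na a=-\dv u,\\
&\p_tz=e^{-a}\cL z+F(U,\na U),
\end{aligned}
\right.\qquad U=(a,z),
\end{equation}
where $a$ is a scalar and $u$ consists of the first three components of the
vector $z$. The assumptions are:
\begin{itemize}
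\item[(H1)] $\cL=\sum_{j,k}B^{jk}\p_j\p_k$, where the $B^{jk}=B^{kj}$ are
constant real symmetric matrices and
$\sum_{j,k}B^{jk}\xi_j\xi_k\ge c_0|\xi|^2I$ for some $c_0>0$.
\item[(H2)] Each component of $F$ is a finite sum of terms
$h(U)\,\p_jU_l$ and $h(U)\,\p_jU_l\,\p_kU_m$ with $h$ smooth.
\end{itemize}

Under these assumptions \eqref{sys} is a symmetric hyperbolic-parabolic system
of composite type. We quote the classical local existence theorem for such
systems, \cite[Theorem 2.9]{Kaw} (see also \cite{VH}), in the case we need.

\begin{Proposition}\label{prop:local}
For each $M>0$ there is $T>0$ with the following property. If
$\|U_0\|_{H^6}\le M$, then \eqref{sys} has a unique solution with $U(0)=U_0$
such that
\[
U\in C([0,T];H^6)\cap C^1([0,T];H^4),\qquad z\in L^2(0,T;H^7).
\]
\end{Proposition}

In particular, a solution can be continued as long as its $H^6$ norm stays
bounded. Since $H^6\subset W^{4,\infty}$ and $H^4\subset W^{2,\infty}$, these
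solutions are classical.

\subsection{The pointwise estimate}
The constants in the next statement do not depend on the $H^6$ norm of the data.

\begin{Proposition}\label{prop:point}
There are $\eta_0>0$ and $C_1\ge1$ such that, if $U_0\in H^6$ and
$\|U_0\|_{W^{6,\infty}}\le\eta\le\eta_0$, then the solution of \eqref{sys}
exists on $[0,1]$ and
\[
\|U(t)\|_{W^{4,\infty}}\le C_1\eta\qquad\text{for }0\le t\le1 .
\]
\end{Proposition}

\begin{proof}
Assume for the moment that on some interval $[0,T]\subset[0,1]$ the solution
exists and satisfies
\begin{equation}\label{boot}
\|U(t)\|_{W^{4,\infty}}\le\varepsilon,
\end{equation}
where $\varepsilon\in(0,1]$ will be fixed in Step 2. Until then, constants do
not depend on $\varepsilon$.

\medskip
\noindent{\bf Step 1.} \emph{The source terms.}
For $|\alpha|\le6$, the system gives
\begin{align*}
(\p_t+u\cdot\na)\p^\alpha a&=f_\alpha:=-\p^\alpha\dv u-[\p^\alpha,u\cdot\na]a,\\
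(\p_t-\cL)z&=G:=(e^{-a}-1)\cL z+F(U,\na U).
\end{align*}
By the Leibniz rule and (H2), both $f_\alpha$ and the derivatives $\p^\beta G$
with $|\beta|\le5$ are sums of terms
\[
h(U)\,\p^{\gamma_1}U_{l_1}\cdots\p^{\gamma_k}U_{l_k},\qquad
k\ge1,\quad|\gamma_1|+\dots+|\gamma_k|\le7,
\]
with $h$ smooth. At most one factor in such a term carries more than four
derivatives, and the others are bounded by \eqref{boot}. Derivatives of order
seven occur only in $\p^\alpha\dv u$ and in $(e^{-a}-1)\p^\beta\cL z$. Hence,
pointwise,
\begin{equation}\label{source}
|f_\alpha|\le C\big(|z|_7+|U|_6\big),\qquad
|G|_5\le C\big(\varepsilon|z|_7+|U|_6\big).
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{The weighted energy.}
Let $\chi$ be either the constant $1$ or one of the functions
\[
\chi_y(x)=(1+|x-y|^2)^{-1},\qquad y\in\R^3 .
\]
Then $|\chi|_7\le C\chi$ and $|1/\chi|_7\le C/\chi$. Consequently $|\chi f|_k$
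and $\chi|f|_k$ are comparable for $k\le7$, uniformly in $y$. Define
\[
E=\|\chi z\|_{H^6}^2+\sum_{|\alpha|\le6}\|\chi\p^\alpha a\|_{L^2}^2,
\qquad D=\|\chi z\|_{H^7}^2,
\]
so that $E$ is comparable to $\|\chi U\|_{H^6}^2$.

We have $(\p_t-\cL)(\chi z)=g$ with $g=\chi G+[\chi,\cL]z$. The commutator is a
first order operator whose coefficients are derivatives of $\chi$, so
\eqref{source} yields $\|g\|_{H^5}\le C(\varepsilon\sqrt D+\sqrt E)$. Pairing
the equation with $\chi z$ in $H^6$ and using (H1), we find
\[
\frac12\frac d{dt}\|\chi z\|_{H^6}^2+c_0(D-E)\le\|g\|_{H^5}\sqrt D
\le C\varepsilon D+C\sqrt{ED}.
\]
For the transport equation, \eqref{source} and the bound
$|\dv(\chi^2u)|\le C\chi^2$ give
\[
\frac12\frac d{dt}\|\chi\p^\alpha a\|_{L^2}^2
=\frac12\int\dv(\chi^2u)\,|\p^\alpha a|^2dx+\int\chi^2f_\alpha\,\p^\alpha a\,dx
\le CE+C\sqrt{ED}.
\]
Both computations are valid in the class of Proposition \ref{prop:local}. For
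the first, $\chi z\in L^2_tH^7$ and $\p_t(\chi z)\in L^2_tH^5$. For the second,
$u$ is Lipschitz and $f_\alpha\in L^2_tL^2$, so the usual mollification with
Friedrichs' lemma applies. Adding the inequalities, we obtain
\[
\tfrac12E'+c_0D\le C\varepsilon D+C\sqrt{ED}+CE .
\]
Now fix $\varepsilon$ so that $C\varepsilon\le c_0/2$. Young's inequality gives
$E'\le CE$, and therefore
\begin{equation}\label{energy}
\|\chi U(t)\|_{H^6}\le C\|\chi U_0\|_{H^6},\qquad 0\le t\le T .
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{Conclusion.}
Take $\chi=\chi_y$ in \eqref{energy}. Since $\chi_y(y)=1$ and
$H^6\subset W^{4,\infty}$,
\[
|U(t)|_4(y)\le C\|\chi_yU(t)\|_{H^6}\le C\|\chi_yU_0\|_{H^6}
\le C\|\chi_y\|_{L^2}\|U_0\|_{W^{6,\infty}} .
\]
The norm $\|\chi_y\|_{L^2}$ is finite and independent of $y$. Thus
$\|U(t)\|_{W^{4,\infty}}\le C_1\eta$ on $[0,T]$ for some $C_1\ge1$. Put
$\eta_0=\varepsilon/(2C_1)$. Then \eqref{boot} holds with $\varepsilon/2$ at
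$t=0$, and on every interval $[0,T]\subset[0,1]$ where it holds, it holds with
$\varepsilon/2$. By continuity it persists as long as $t\le1$ and the solution
exists. Finally, \eqref{energy} with $\chi=1$ bounds the $H^6$ norm during that
time, so the solution exists on all of $[0,1]$.
\end{proof}

\subsection{Taylor expansion at low frequency}
Every linear term in \eqref{sys} is a spatial derivative. At frequencies below
the amplitude $\eta$, such terms are no larger than the quadratic ones.

\begin{Lemma}\label{lem:taylor}
Let $U$ be as in Proposition \ref{prop:point}, and let $2^{-N}\le\eta$. Then
\[
\big\|\Delta_{-N}\big(z(t)-z(0)-t\,\p_tz(0)\big)\big\|_{L^\infty}\le Ct^2\eta^2,
\qquad 0\le t\le1 .
\]
\end{Lemma}

\begin{proof}
Proposition \ref{prop:point} and the equations give
$\|\p_tU\|_{W^{2,\infty}}\le C\eta$. By (H2), we can write
\[
\p_tz=\cL z+\sum_{j}M_j\p_jU+Q(U,\na U,\na^2U),
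\]
where the $M_j$ are constant matrices and $Q$ is smooth and vanishes to second
order at the origin. Differentiate this identity in time. The last term
contributes at most $C|U|_2|\p_tU|_2\le C\eta^2$. To the linear terms we apply
the first inequality in \eqref{bern}. This gives
\[
\|\Delta_{-N}\p_t^2z\|_{L^\infty}\le C2^{-N}\|\p_tU\|_{W^{1,\infty}}+C\eta^2
\le C\eta^2,
\]
and Taylor's formula finishes the proof.
\end{proof}

\section{Norm inflation for the barotropic equations}

\subsection{Rewriting the system}
Set $a=\log(\rho/\bar\rho)$ and
$\cA=\bar\rho^{-1}\big(\mu\Delta+(\lambda+\mu)\na\dv\big)$. The continuity
equation becomes the first line of \eqref{sys}, and the momentum equation becomes
\begin{equation}\label{baro2}
\p_tu=e^{-a}\cA u-u\cdot\na u-P'(\bar\rho e^a)\na a .
\end{equation}
This is \eqref{sys} with $z=u$ and $\cL=\cA$, and (H2) is clear. The symbol of
$-\cA$ is the symmetric matrix
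$\bar\rho^{-1}(\mu|\xi|^2I+(\lambda+\mu)\xi\otimes\xi)$. Its eigenvalues are
$\mu|\xi|^2/\bar\rho$ and $(\lambda+2\mu)|\xi|^2/\bar\rho$, so (H1) holds.

\subsection{The initial data}\label{sec:data}
Fix a real Schwartz function $\phi\neq0$ whose Fourier transform has compact
support. Some dyadic block of $\phi^2$ is nonzero, so after a dilation we may
assume that
\[
c_\phi:=\tfrac12\|\Delta_0(\phi^2)\|_{L^\infty}>0 .
\]
For $0<\sigma<1$ and a large integer $N$, put $\phi_N(x)=\phi(2^{-N}x)$ and
\begin{equation}\label{data}
a_0=0,\qquad u_0=\eta\,\phi_N\,(\cos x_1,\ \sin x_1,\ 0),\qquad
\eta=2^{-\sigma N}.
\end{equation}
Multiplying $\phi$ by a small constant, we arrange that
$\|u_0\|_{W^{6,\infty}}\le\eta$ for all $N\ge0$. For large $N$ we have
$2^{-N}\le\eta\le\eta_0$, so Proposition \ref{prop:point} and Lemma
\ref{lem:taylor} apply.

The spectrum of $u_0$ lies within $C2^{-N}$ of the points $\pm(1,0,0)$. Hence,
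for large $N$,
\begin{equation}\label{small}
\Delta_{-N}u_0=0,\qquad
\|u_0\|_{\dot B^{\frac3p-1}_{p,1}}\le C\|u_0\|_{L^p}\le C2^{(\frac3p-\sigma)N}.
\end{equation}
In the same way $\Delta_{-N}(\phi_N^2\cos2x_1)=0$, and so
\begin{equation}\label{mean}
\Delta_{-N}(\phi_N^2\cos^2x_1)=\Delta_{-N}(\phi_N^2\sin^2x_1)
=\tfrac12\big(\Delta_0(\phi^2)\big)(2^{-N}x).
\end{equation}
The supremum norm of the right-hand side is $c_\phi$.

\subsection{The lower bound for $\Delta_{-N}u$}
By \eqref{baro2}, $\p_tu(0)=\cA u_0-u_0\cdot\na u_0$, and $\Delta_{-N}$
annihilates the first term. Since $|\na\phi_N|\le C2^{-N}$, the second
component of $u_0\cdot\na u_0$ equals
\[
\eta^2\phi_N^2\cos^2x_1+O(2^{-N}\eta^2),
\]
uniformly in $x$. Thus \eqref{mean} gives
$\|\Delta_{-N}\p_tu(0)\|_{L^\infty}\ge(c_\phi-C2^{-N})\eta^2$, and Lemma
\ref{lem:taylor} yields
\begin{equation}\label{lowu}
\|\Delta_{-N}u(t)\|_{L^\infty}\ge\big(c_\phi-C2^{-N}-Ct\big)\,t\eta^2
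\ge c\,t\eta^2
\end{equation}
for all large $N$ and all $t\in(0,t_0]$, where $t_0\in(0,1]$ does not depend on
$N$.

\subsection{Proof of Theorem \ref{thm:baro}}
Since $p>6$, we can choose $\sigma$ with $\frac3p<\sigma<\frac12$. Fix
$t\in(0,t_0]$ with $t<\delta$. By \eqref{small}, \eqref{oneblock} and
\eqref{lowu}, as $N\to\infty$,
\[
\|u_0\|_{\dot B^{\frac3p-1}_{p,1}}\le C2^{(\frac3p-\sigma)N}\to0,\qquad
\|u(t)\|_{\dot B^{\frac3p-1}_{p,1}}\ge c\,t\,2^{(1-2\sigma)N}\to\infty .
\]
For each $N$ the last norm is finite, because
$u(t)\in H^6\subset\dot B^{1/2}_{2,1}\subset\dot B^{3/p-1}_{p,1}$. It remains
to take $N$ large. \qed

\section{Norm inflation for heat-conductive flows}

\subsection{Rewriting the system}
With $a$ and $\cA$ as before, the last two equations of \eqref{full} become
\begin{equation}\label{full2}
\left\{
\begin{aligned}
&\p_tu=e^{-a}\cA u-u\cdot\na u-R\na\theta-R\theta\na a,\\
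&\p_t\theta=\frac{e^{-a}}{c_V\bar\rho}\big(\kappa\Delta\theta+\Phi(\na u)\big)
 -u\cdot\na\theta-\frac R{c_V}\,\theta\dv u .
\end{aligned}
\right.
\end{equation}
This is \eqref{sys} with $z=(u,\theta)$ and
$\cL=\operatorname{diag}(\cA,\frac{\kappa}{c_V\bar\rho}\Delta)$, and (H1) and
(H2) hold again. We use the data \eqref{data} together with $\theta_0=0$.

\subsection{The lower bound for $\Delta_{-N}\theta$}
By \eqref{full2}, $c_V\bar\rho\,\p_t\theta(0)=\Phi(\na u_0)$. Up to errors
$O(2^{-N}\eta)$, the only nonzero entries of $\na u_0$ are
$\p_1u_{0,1}=-\eta\phi_N\sin x_1$ and $\p_1u_{0,2}=\eta\phi_N\cos x_1$. Therefore
\[
\Phi(\na u_0)=\eta^2\phi_N^2\big((\lambda+2\mu)\sin^2x_1+\mu\cos^2x_1\big)
+O(2^{-N}\eta^2).
\]
Note that $\lambda+3\mu>0$. From \eqref{mean} and Lemma \ref{lem:taylor} we get
\begin{equation}\label{lowtheta}
\|\Delta_{-N}\theta(t)\|_{L^\infty}
\ge\Big(\frac{\lambda+3\mu}{c_V\bar\rho}\,c_\phi-C2^{-N}-Ct\Big)t\eta^2
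\ge c\,t\eta^2
\end{equation}
for all large $N$ and all $t\in(0,t_0]$, where $t_0\in(0,1]$ is again
independent of $N$.

\subsection{Proof of Theorem \ref{thm:full}}
Since $p>3$, we can choose $\sigma$ with $\frac3p<\sigma<1$. Fix $t\in(0,t_0]$
with $t<\delta$. By \eqref{small}, \eqref{oneblock} and \eqref{lowtheta}, as
$N\to\infty$,
\[
\|u_0\|_{\dot B^{\frac3p-1}_{p,1}}\le C2^{(\frac3p-\sigma)N}\to0,\qquad
\|\theta(t)\|_{\dot B^{\frac3p-2}_{p,1}}\ge c\,t\,2^{(2-2\sigma)N}\to\infty .
\]
We check that the last norm is finite for each $N$. As $\theta$ is bounded in
$H^6$ on $[0,1]$, the linear term $\frac{\kappa}{c_V\bar\rho}\Delta\theta$ in
$\p_t\theta$ is bounded in $\dot B^{-1/2}_{2,1}$. The rest of $\p_t\theta$ is at
least quadratic, hence bounded in $L^1\cap L^2$, which embeds in
$\dot B^{-1/2}_{2,1}$ by \eqref{bern}. Integrating from $\theta_0=0$ gives
$\theta(t)\in\dot B^{-1/2}_{2,1}\subset\dot B^{3/p-2}_{p,1}$. Taking $N$ large
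completes the proof. \qed

\begin{Remark}\label{rem:scaling}
Apply \eqref{scaling} with $L=2^N$ to the solution of \eqref{full} just
constructed. The critical norms are unchanged, the large block $\Delta_{-N}$
becomes $\Delta_0$, and the time $t$ becomes $2^{-2N}t$. For \eqref{baro}, first
run the proof with $2^{-2N}P$ in place of $P$, and then rescale. This is allowed
because the constants in Proposition \ref{prop:point} and Lemma
\ref{lem:taylor} depend on $P$ only through upper bounds for finitely many of
its derivatives on $[\bar\rho/e,e\bar\rho]$, while $\p_tu(0)$ does not involve
$P$. In both cases the inflation can therefore be placed at frequency one.
\end{Remark}

\end{document}
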